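\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{The dot-depth hierarchy over the context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the dot-depth hierarchy whose basis is the Boolean
  closure of the context-free languages is infinite. For each $k$ we
  exhibit a binary language whose depth over this basis is exactly
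  $k$, even if Kleene star may be used freely along with
  concatenation. The hierarchy remains strict when concatenation is
  replaced by substitution into context-free languages, or into
  multiple context-free languages of a fixed dimension. The proofs
  rest on a rank, defined from the hyperplanes that bound the sections
  of a language, which Boolean operations cannot increase. This
  invariant also shows that the Boolean closures of the multiple
  context-free languages of bounded dimension form an infinite
  hierarchy, and it answers a question of Almeida and Kl\'ima on
  lattices of languages closed under quotients.
\end{abstract}

\maketitle

\section{Introduction}

Classes of formal languages are often presented by generators and
operations, and one then wants to know whether nesting the operations
more deeply keeps producing new languages. For star-free languages,
Cohen and Brzozowski \cite{CB} measured this nesting by the
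\emph{dot-depth}, the number of alternations between Boolean operations
and concatenation. Brzozowski and Knast \cite{BK} proved that it is
unbounded, and Place and Zeitoun \cite{PZ} extended their theorem to
every finite basis of regular languages. These hierarchies are central
examples in Eilenberg's theory of varieties \cite{Eil}, and the
arguments that separate their levels depend on finite automata and
finite monoids.

Almeida and Kl\'ima \cite{AK} have extended Eilenberg's correspondence
to arbitrary languages, with the aim of separating classes of
non-regular languages. They show that non-membership in a countable
variety is always witnessed by a sequence of pairs of words, and they
construct such sequences for some languages that are not finite
intersections of context-free languages. Their examples are bounded
languages with non-semilinear Parikh images, and a criterion of Brough
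\cite{Bro} also detects a failure of semilinearity. Such obstructions
cannot distinguish between the classes obtained from context-free
languages by Boolean operations and concatenation, since these
operations preserve the semilinearity of bounded sections. Finer
separations are known inside the Boolean closure. Liu and Weiner
\cite{LW} proved that the number of context-free languages in an
intersection gives an infinite hierarchy, Wotschke \cite{Wot} that
finite intersections are not closed under complement, and Kutrib,
Malcher and Wotschke \cite{KMW} compared the corresponding closures of
the linear languages. All of these classes lie in level~$0$ of the
hierarchy studied here.

Our main result, Theorem~\ref{t:main}, is the analogue of the theorem
of Brzozowski and Knast for the context-free basis. For every $k\ge1$,
an explicit language $U_k\subseteq\{a,b\}^*$ is obtained from
context-free languages by $k$ rounds of intersection and concatenation,
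but cannot be obtained by $k-1$ rounds of arbitrary rational and
Boolean operations. We know of no earlier proof that this hierarchy is
infinite.

The method is to intersect a language with $(a^*b)^Na^*$ and to view
the result as a subset of $\NN^{N+1}$. If this subset fills an open
piece of a hyperplane, then every Boolean description of it has to use
that hyperplane (Section~\ref{s:walls}). This disposes of the Boolean
operations. We then measure the arithmetic complexity of the normal
vectors, as $N$ grows, by a \emph{rank} (Section~\ref{s:rank}).
Context-free languages need only normal vectors of rank one
(Section~\ref{s:mcf}). For the vectors that matter, a round of rational
operations adds at most one to the rank, and $U_k$ requires rank $k+1$
(Section~\ref{s:depth}). The study of vectors orthogonal to the periods
of a bounded context-free language goes back to \cite{LW,Bro}, where
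the relevant quantity is the dimension of the space they span. In our
examples that dimension is always one, and the information lies in the
coefficients.

In Section~\ref{s:subst}, we show that substitution into multiple
context-free languages of a fixed dimension increases the rank by a
bounded factor. This gives further strict hierarchies. It also shows
that the hierarchy of multiple context-free languages by dimension
remains infinite under Boolean closure. The classical witnesses
$\{a_1^n\cdots a_{2m+1}^n:n\ge0\}$ of \cite{SMFK} do not show this,
since each is an intersection of two context-free languages. Finally,
Section~\ref{s:poly} gives a negative answer to the question, raised in
\cite[Section~3]{AK}, whether a lattice closed under preimages of
linear transformations is closed under preimages of polynomial
transformations.

As in the classical definition, our levels count every round of Boolean
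operations, intersections included. We do not settle the hierarchy in
which only complementations are counted.

\section{Sections and walls}
\label{s:walls}

In this section, we fix the notation and prove two facts about sets
defined by linear inequalities and congruences.

Let $\NN$ be the set of non-negative integers and let $A$ be a finite
alphabet containing distinct letters $a$ and $b$. For
$x=(x_0,\ldots,x_N)\in\NN^{N+1}$, put
\[
  w(x)=a^{x_0}ba^{x_1}\cdots ba^{x_N}.
\]
The factors $a^{x_j}$ are the \emph{runs} of this word. The $N$-th
\emph{section} of $L\subseteq A^*$ is
$L[N]=\{x\in\NN^{N+1}:w(x)\in L\}$.

A \emph{form of length $N$} is a vector
$\varphi=(\varphi_0,\ldots,\varphi_N)\in\QQ^{N+1}$. Its \emph{ends} are
$\varphi_0$ and $\varphi_N$. The unit vectors are denoted $\ee_j$. A
\emph{congruence condition} on integer variables is a condition that
depends only on their residues modulo some positive integer. Let $\Phi$
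be a set of forms, of arbitrary lengths. We say that $\Phi$
\emph{describes} a subset of $\NN^{N+1}$ if this subset is a Boolean
combination of congruence conditions and inequalities
$\varphi\cdot x\ge\rho$, where $\rho\in\QQ$ and $\varphi$ is a rational
multiple of a member of $\Phi$ of length~$N$. We say that $\Phi$
describes a language if it describes all its sections.

If $\Phi_i$ describes $L_i$, then $\Phi_1\cup\cdots\cup\Phi_n$
describes every Boolean combination of $L_1,\ldots,L_n$. On integer
points, the negation of an inequality is an inequality with the
opposite form. Hence a described set is a finite union of solution sets
of \emph{systems}, each consisting of finitely many inequalities and
one congruence condition. If $L$ is described by some set of forms,
then $L[0]$ is ultimately periodic, so that $L\cap a^*$ is regular.

A nonzero form $\omega$ of length $N$ is a \emph{wall} of $L$ if
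$L[N]\subseteq\omega^\perp$ and there is a nonempty relatively open set
$W\subseteq\omega^\perp$ with the following property: for every
$z\in W$ there is an integer $M\ge1$ such that $nMz\in L[N]$ for all
integers $n\ge1$. Here $\omega^\perp$ is taken in $\QQ^{N+1}$.

\begin{Lemma}
  \label{l:wall}
  Let $\omega$ be a wall of $L$. Suppose that finitely many languages
  $K_i$ are described by a set $\Phi$ containing no nonzero multiple of
  $\omega$. Then there are words $s\in L$ and $t\notin L$ that belong
  to exactly the same $K_i$, where $t$ is obtained from $s$ by
  lengthening one run. In particular, every set that describes $L$
  contains a nonzero multiple of~$\omega$.
\end{Lemma}

\begin{proof}
  The descriptions of the $K_i[N]$ use finitely many nonzero forms, and
  none of them vanishes identically on $\omega^\perp$. Choose $z\in W$
  on which none of them vanishes. Take $M$ as in the definition of a
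  wall and divisible by all the moduli in the descriptions, and take
  $j$ with $\omega_j\ne0$. For large $n$, the points $x=nMz$ and
  $x'=x+M\ee_j$ satisfy the same inequalities and congruence
  conditions. We have $x\in L[N]$ and $x'\notin\omega^\perp$, so we may
  take $s=w(x)$ and $t=w(x')$.
\end{proof}

We also need to know which forms appear when integer variables are
eliminated. Consider finitely many \emph{constraints}
\begin{equation}
  \label{eq:system}
  \alpha_h\cdot y+\beta_h\cdot x\ge\rho_h
  \quad\text{or}\quad
  \alpha_h\cdot y+\beta_h\cdot x=\rho_h
  \qquad(h\in H)
\end{equation}
with rational coefficients, in variables $x\in\NN^{N+1}$ and
$y\in\ZZ^n$. A \emph{relation} is a vector of multipliers
$\mu\in\QQ^H$ with $\sum\mu_h\alpha_h=0$, and its \emph{form} is
$\sum\mu_h\beta_h$. The constraints with $\mu_h\ne0$ are its
\emph{members}. A nonzero relation is \emph{minimal} if its set of
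members is minimal under inclusion. If $\mu$ is minimal and all members
of a relation $\mu'$ are members of $\mu$, then $\mu'$ is a multiple of
$\mu$, as one sees by subtracting a multiple of $\mu$ that cancels one
member.

The next lemma is a version of quantifier elimination for Presburger
arithmetic. Its proof is a proximity argument of the kind used in
integer programming \cite{CGST}.

\begin{Lemma}
  \label{l:elim}
  Suppose that the $\alpha_h$ span $\QQ^n$. The set of all $x$ for
  which some $y\in\ZZ^n$ satisfies \eqref{eq:system}, together with a
  given congruence condition on $(x,y)$, is described by the forms of
  the minimal relations.
\end{Lemma}

\begin{proof}
  We may assume that all coefficients are integers. Let $M$ be the
  modulus. The \emph{slack} of a constraint is its left side minus its
  right side. For each $B\subseteq H$ such that the $\alpha_h$
  ($h\in B$) do not span $\QQ^n$, fix a nonzero $d_B\in M\ZZ^n$
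  orthogonal to them. Let $\Delta\in\NN$ bound all the numbers
  $|\alpha_h\cdot d_B|$.

  Given an $x$ that has a solution, choose a solution $y$ for which the
  vectors $\alpha_h$ of the constraints with slack at most $\Delta$
  span a space of largest dimension. Let $B$ be the set of these
  constraints. It contains all the equations. Suppose that the span is
  not $\QQ^n$. Then there is $d\in\{d_B,-d_B\}$ with
  $\alpha_h\cdot d<0$ for some $h$. Add $d$ to $y$ repeatedly, as long
  as all constraints with $\alpha_h\cdot d\ne0$ have slack greater than
  $\Delta$. Each step gives a solution and preserves the slacks in $B$.
  When the process stops, the span has grown, a contradiction.

  Thus $x$ has a solution if and only if it has one with prescribed
  slacks in $\{0,\ldots,\Delta\}$ on some set $B$ for which
  $(\alpha_h)_{h\in B}$ is a basis, the slack of an equation being
  zero. There are finitely many such choices, and each determines $y$
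  as a rational affine function of $x$. The integrality of $y$ and the
  given congruence condition together become a congruence condition on
  $x$. A constraint $h\notin B$ becomes a constraint on $x$ whose form
  is that of the unique relation with $\mu_h=1$ and with members in
  $B\cup\{h\}$. This relation is minimal.
\end{proof}

\section{Ranking sets of forms}
\label{s:rank}

Let $r\ge1$. We say that a set $\Phi$ of forms has \emph{rank at most
  $r$} if for every $\varepsilon>0$ there is an integer $F$ with the
following property. For each $\varphi\in\Phi$, of length $N$, the set
$\{0,\ldots,N\}$ is the union of at most $F$ \emph{cells}, on each of
which $\varphi$ coincides with a rational linear combination of $r$
integer vectors whose entries have absolute value at most
$2^{\varepsilon N}$.

It suffices to check the condition for large $N$, since singletons can
serve as cells when $N$ is bounded. It is preserved by finite unions of
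sets of forms, by rescaling, and by assembling a form from a bounded
number of shorter ones placed on intervals of indices. By intersecting
cells, we see that the linear combinations of a form from a set of rank
at most $r$ and a form of the same length from a set of rank at most
$r'$ constitute a set of rank at most $r+r'$.

Let $\Lambda$ be a finite set of nonzero rationals. A form $\varphi$ is
a \emph{$\Lambda$-chain} if its support is connected in the graph that
joins $i$ and $j$ whenever $\varphi_i/\varphi_j$ or its inverse belongs
to~$\Lambda$.

\begin{Lemma}
  \label{l:chain}
  The set of all $\Lambda$-chains has rank at most $1$.
\end{Lemma}

\begin{proof}
  Let $q\ge2$ be a common multiple of the numerators and denominators
  of the members of $\Lambda$. Let $\varphi$ be a $\Lambda$-chain of
  length $N$, let $\delta>0$, and put $R=\lceil\delta N\rceil$. Choose
  a maximal set of vertices of the graph at mutual distances greater
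  than $2R$. If it has more than one element, then the balls of radius
  $R$ around its elements are disjoint, and each has more than $R$
  vertices. So the set has at most $1+1/\delta$ elements, and the balls
  of radius $2R$ around them cover the support. If $j$ lies in the ball
  around $i$, then $q^{2R}\varphi_j/\varphi_i$ is an integer of
  absolute value at most $q^{4R}$. This is at most $2^{\varepsilon N}$
  when $\delta$ is small and $N$ is large. Take as cells these balls
  and the complement of the support.
\end{proof}

Forms of large rank are obtained by adding geometric progressions. Let
$\omega^{(N)}$ be a form of length $N$, for every large $N$. We say
that this sequence has \emph{order $n$} if there are distinct negative
rationals $q_1,\ldots,q_n$, distinct real numbers
$\kappa_1,\ldots,\kappa_n$ and rationals $\lambda_{t,N}$ such that
\[
  \omega^{(N)}_j=\sum_{t=1}^n\lambda_{t,N}\,q_t^{\,j}\quad(0<j<N),
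  \qquad
  |\lambda_{t,N}|\,|q_t|^{N/2}=2^{\kappa_tN+o(N)}.
\]
A language has \emph{walls of order $n$} if some sequence of order $n$
consists of walls of that language.

\begin{Lemma}
  \label{l:order}
  If $n>r$, then a set of forms of rank at most $r$ contains nonzero
  multiples of only finitely many terms of a sequence of order~$n$.
\end{Lemma}

\begin{proof}
  We may assume that $r=n-1$. Let $\delta$ be the least distance
  between two of the $\kappa_t$. Choose $\varepsilon>0$ with
  $r\varepsilon<\delta$, and let $F$ be the corresponding bound on the
  number of cells. Suppose that the set contains a nonzero multiple of
  $\omega^{(N)}$, with $N$ large, and put $j=\lfloor N/2\rfloor$.

  Among the indices $j,\ldots,j+rF$, some $r+1$ lie in one cell, say
  $j+i_0,\ldots,j+i_r$. By Cramer's rule, the restrictions to these
  indices of the $r$ integer vectors of the cell are orthogonal to a
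  nonzero integer vector $(u_0,\ldots,u_r)$ with
  $|u_l|\le r!\,2^{r\varepsilon N}$. The polynomial
  $P(T)=\sum_lu_lT^{i_l}$ has degree at most $rF$, and
  \begin{equation}
    \label{eq:vanish}
    0=\sum_lu_l\,\omega^{(N)}_{j+i_l}
    =\sum_{t=1}^{n}\lambda_{t,N}\,q_t^{\,j}\,P(q_t).
  \end{equation}
  Since $P$ has at most $r+1$ terms, Descartes' rule of signs shows
  that it has at most $r$ negative roots. Hence some $P(q_t)$ is
  nonzero. The denominator of $P(q_t)$ is bounded independently of $N$,
  so the absolute value of each nonzero term on the right of
  \eqref{eq:vanish} lies between $2^{\kappa_tN-o(N)}$ and
  $2^{(\kappa_t+r\varepsilon)N+o(N)}$. For large $N$, the nonzero term
  with the largest $\kappa_t$ therefore exceeds the sum of the others
  in absolute value, which contradicts \eqref{eq:vanish}.
\end{proof}

\section{Sections of multiple context-free languages}
\label{s:mcf}

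In this section, we describe the sections of context-free languages. In
view of Section~\ref{s:subst}, we work with the more general grammars
of \cite{SMFK}. In an \emph{$m$-multiple context-free grammar}, every
nonterminal has a dimension at most $m$ and derives tuples of words of
that dimension. The start symbol has dimension $1$. A rule has the form
\[
  X(t_1,\ldots,t_d)\leftarrow X_1(\mathbf u_1),\ldots,X_f(\mathbf u_f)
  \qquad(f\ge0),
\]
where the $\mathbf u_i$ are disjoint tuples of distinct variables and
the $t_j$ are words in terminals and these variables. Each variable
occurs exactly once in $t_1\cdots t_d$. Allowing variables to be
omitted gives the same languages, and for each $m$ these languages are
closed under regular substitution and under intersection with regular
languages \cite{SMFK}. For $m=1$ they are the context-free languages.

Let $a\notin\Sigma$ and let $c_1,\ldots,c_s\in\Sigma$. In a word
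$a^{g_0}c_1a^{g_1}\cdots c_sa^{g_s}$, we call $0,\ldots,s$ the
\emph{gaps} and $1,\ldots,s$ the \emph{positions}. Position $i$
\emph{touches} the gaps $i-1$ and $i$, and a vector $v\in\NN^{s+1}$
touches the gaps in its support. The following lemma is a form of
Parikh's theorem with constants that do not depend on $s$. We adapt the
proof by basic pumps in \cite[Lecture~H]{Koz}.

\begin{Lemma}
  \label{l:parikh}
  Let $K$ be an $m$-multiple context-free language over
  $\{a\}\cup\Sigma$. There is a constant $C$ such that, for all $s\ge0$
  and $c_1,\ldots,c_s\in\Sigma$, the set of all $g$ with
  $a^{g_0}c_1\cdots c_sa^{g_s}\in K$ is a finite union of linear sets
  $g^0+\sum_{v\in\Pi}\NN v$ with the following properties.
  \begin{enumerate}
  \item Each period $v\in\Pi$ touches at most $2m$ gaps, and the sum of
    its entries is at most $C$.
  \item The periods and positions can be assigned to the nodes of a
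    rooted tree, in which each node has at most $C$ children and at
    most $C$ positions, so that for every node $\nu$ at most $2m$ gaps
    are touched both by something assigned to the subtree at $\nu$ and
    by something assigned outside it.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Fix a grammar for $K$. In a derivation tree of such a word, each node
  $\nu$ yields at most $m$ factors of the word. Label $\nu$ by its
  nonterminal and by the gaps in which these factors begin and end, and
  let $\partial\nu$ be the set of those gaps. The rule at $\nu$ and the
  labels of $\nu$ and its children determine where each terminal of the
  rule falls. Thus the correctness of a labelling is a local condition,
  and $g$ is the sum of the contributions of the nodes.

  A \emph{pump} is the part of a labelled tree between a node $\nu$ and
  a proper descendant with the same label. A pump may be removed, and
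  it may be inserted at any node with that label. It produces no letter
  of $\Sigma$, because the label of a node determines how many such
  letters it yields. Consequently, all letters produced in the pump,
  and all endpoints of the factors yielded by its nodes, lie in gaps of
  $\partial\nu$. So the pump involves at most $n$ labels, where $n$
  depends only on the grammar. Call a pump \emph{basic} if it contains
  no smaller pump. A basic pump has height at most $2n$. Its
  contribution to $g$ is therefore bounded in terms of the grammar, and
  it is supported in $\partial\nu$.

  In a given tree, mark one node for each label that occurs. If the
  height exceeds a bound depending only on the number of possible
  labels, then some branch has two nodes with the same label whose
  subtrees contain the same marked nodes. The pump between them
  contains a basic pump without marked nodes, which we remove. By
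  iteration, $g$ is the vector $g^0$ of one of finitely many trees $T$,
  plus a sum of contributions of basic pumps whose top labels occur in
  $T$. Conversely, all such pumps can be inserted in $T$. This gives
  the linear sets and proves (1).

  For (2), use the tree $T$. Assign each period to a node carrying the
  top label of its pump, and assign position $i$ to the node that
  produces $c_i$. Suppose that a gap $j\notin\partial\nu$ is touched
  from the subtree at $\nu$. Then the whole gap, together with $c_j$
  and $c_{j+1}$, lies within one factor yielded by $\nu$. No node
  outside the subtree produces these two letters, or yields a factor
  with an endpoint between them. So $j$ is not touched from outside.
\end{proof}

For a single section of a context-free language, the existence of
periods with two nonzero entries is part of the theorem of Ginsburg and
Spanier \cite[Theorem~5.4.2]{Gin}. The connectivity argument below
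follows the analysis of orthogonal complements in \cite{LW,Bro}.

\begin{Prop}
  \label{p:cf}
  For every context-free language $L$, there is a finite set $\Lambda$
  such that the $\Lambda$-chains describe $L$.
\end{Prop}

\begin{proof}
  Apply Lemma~\ref{l:parikh} to $L\cap\{a,b\}^*$, with $m=1$ and
  $\Sigma=\{b\}$. Let $\Lambda=\{-i/j:1\le i,j\le C\}$, where $i$ and
  $j$ are integers. Each linear set is defined by the constraints
  \[
    x_j-\sum_{v\in\Pi}y_vv_j=g^0_j\quad(0\le j\le N),
    \qquad y_v\ge0\quad(v\in\Pi).
  \]
  A relation has arbitrary multipliers $\varphi_j$ on the equations and
  the multiplier $\varphi\cdot v$ on $y_v\ge0$. Its form is $\varphi$.

  Suppose that the relation is minimal. Let $J$ be a connected
  component of the graph on the support of $\varphi$, and let
  $\varphi'$ agree with $\varphi$ on $J$ and vanish elsewhere. If
  $\varphi\cdot v=0$ and $v$ touches $i\in J$, then $v$ touches exactly
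  one other index $j$, and $\varphi_i/\varphi_j=-v_j/v_i\in\Lambda$.
  Hence $j\in J$. It follows that $\varphi\cdot v=0$ always implies
  $\varphi'\cdot v=0$. By minimality, $\varphi'$ is a multiple of
  $\varphi$, so $\varphi$ is a $\Lambda$-chain. It remains to apply
  Lemma~\ref{l:elim}.
\end{proof}

\section{Dot-depth}
\label{s:depth}

Let $\cB_0=\cR_0$ be the Boolean closure of the context-free languages
over~$A$. Let $\cB_{k+1}$ be the Boolean closure of the set of finite
products of members of $\cB_k$. Let $\cR_{k+1}$ be the Boolean closure
of the set of languages obtained from members of $\cR_k$ by any number
of unions, products and stars. Then $(\cB_k)$ is the \emph{dot-depth
  hierarchy over the context-free languages}, and
$\cB_k\subseteq\cR_k$. Each $\cB_k$ is closed under reversal, which we
write $L\mapsto L^R$.

Call a form \emph{two-ended} if both its ends are nonzero, and
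\emph{one-ended} if exactly one of them is. A language has \emph{type
  $r$} if it is described by a set of forms whose two-ended members are
$\Lambda$-chains for some finite $\Lambda$ and whose one-ended members
constitute a set of rank at most $r$. Languages of type $r$ are closed
under Boolean operations. By Proposition~\ref{p:cf} and
Lemma~\ref{l:chain}, the members of $\cR_0$ have type~$1$.

In a product, each factor is sensitive to only two cut points. The next
proof exploits this, in the spirit of the analysis of inequalities in
two variables by paths and loops \cite{Sho}.

\begin{Prop}
  \label{p:rational}
  A language obtained from languages of type $r$ by unions, products
  and stars has type $r+1$.
\end{Prop}

\begin{proof}
  Such a language $L$ is accepted by a finite automaton whose edges are
  labelled by languages of type $r$. Let $\Phi$ be a set of forms that
  witnesses the type of all the labels and contains the unit vectors.
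  The words of $a^*$ that can be read between two given states form a
  regular language. A word $w(x)\in L$ is a product of at most $2N+1$
  factors, taken alternately from these regular languages and from the
  labels of the edges.

  Hence $L[N]$ is a finite union of sets of the following kind. We fix
  indices $0=j_0\le j_1\le\cdots\le j_s=N$. We require that $w(x)$ be a
  product of $s$ factors, where the $i$-th factor has $N_i=j_i-j_{i-1}$
  letters $b$ and its run lengths satisfy a fixed system with forms
  from $\Phi$. We include in this system the non-negativity of the run
  lengths. For $0<i<s$, let $\theta_i$ be the number of letters of run
  $j_i$ that lie to the left of the $i$-th cut, and put $\theta_0=0$
  and $\theta_s=x_N$. The value of a form $\psi$ on the $i$-th factor
  is
  \[
    -\psi_0\theta_{i-1}
    +\sum_{j_{i-1}\le j<j_i}\psi_{j-j_{i-1}}x_j
    +\psi_{N_i}\theta_i .
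  \]
  Lemma~\ref{l:elim} applies to the variables
  $\theta_1,\ldots,\theta_{s-1}$, its spanning hypothesis being ensured
  by the non-negativity constraints. Given multipliers for the
  constraints, let $\Psi_i$ be the resulting linear combination of the
  forms of factor~$i$. The multipliers constitute a relation exactly
  when the last entry of each $\Psi_i$ ($i<s$) equals the first entry
  of $\Psi_{i+1}$. The form $\varphi$ of the relation then coincides
  with $\Psi_i$ on the interval $[j_{i-1},j_i]$.

  Consider a minimal relation whose form has a nonzero end. By
  symmetry, assume that $\varphi_0\ne0$. Minimality has two
  consequences.
  \begin{enumerate}
  \item[(a)] Within each factor, the pairs of ends of the members are
    linearly independent in $\QQ^2$. Indeed, a dependence would be a
    nonzero relation among our members whose form has first entry zero.
  \item[(b)] Suppose that a linear combination $\Psi'$ of the members
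    in factor $i$ has the same first entry as $\Psi_i$ and has last
    entry zero. Keep the multipliers before factor $i$, use those of
    $\Psi'$ in factor $i$, and put zeros afterwards. This gives a
    relation among our members with the same $\varphi_0$, which must be
    the original relation.
  \end{enumerate}

  If $\Psi_i$ is two-ended, then by (b) the pairs of ends of the
  members in factor $i$ do not span $\QQ^2$. By (a), there is just one
  such member, and so $\Psi_i$ is a $\Lambda$-chain. Chains glued along
  common nonzero ends give a chain. Thus, if all the $\Psi_i$ are
  two-ended, then $\varphi$ is a $\Lambda$-chain.

  Otherwise, let $\Psi_t$ be the first with last entry zero. By (b),
  all later multipliers vanish, so $\varphi$ is one-ended. By (a),
  factor $t$ has at most two members. If it has one, that member is
  one-ended. If it has two, then (b) shows that neither has first end
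  nonzero and last end zero. By (a), one of them is then two-ended and
  the other has a nonzero end. So, in all cases, $\Psi_t$ is a linear
  combination of a $\Lambda$-chain and a form that is either a
  $\Lambda$-chain or a one-ended member of $\Phi$. The form $\varphi$
  consists of a $\Lambda$-chain (if $t>1$), then $\Psi_t$, then zeros.
  By Lemma~\ref{l:chain}, these forms constitute a set of rank at most
  $r+1$.
\end{proof}

We turn to the witnesses. For $p\ge2$, consider the one-counter
language
\[
  E_p=\{a^{py}ba^y:y\in\NN\}^+ .
\]
Let $z=(z_1,\ldots,z_{N-1})$. The vector $(\ell,z,\ell')$ belongs to
$E_p[N]$ if and only if the numbers
\begin{equation}
  \label{eq:pass}
  y_1=\ell/p,\qquad y_{j+1}=(z_j-y_j)/p\quad(0<j<N)
\end{equation}
belong to $\NN$ and $\ell'=y_N$. We call \eqref{eq:pass} a \emph{pass}
with \emph{input} $\ell$. Its \emph{output} is
\begin{equation}
  \label{eq:output}
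  y_N=G_p(\ell,z)=-(-1/p)^N\ell-\sum_{0<j<N}(-1/p)^{N-j}z_j .
\end{equation}
Suppose that $z=\mathbf 1=(1,\ldots,1)$ and $0\le\ell\le1$. Then
$0<y_j\le1/2$ for all $j$, except that $y_1=0$ when $\ell=0$. Moreover,
$y_j-1/(p+1)$ is multiplied by $-1/p$ at each step. Hence
\begin{equation}
  \label{eq:limit}
  G_p(\ell,\mathbf 1)\longrightarrow\frac1{p+1}
  \quad\text{as $N\to\infty$, uniformly for $0\le\ell\le1$.}
\end{equation}

Fix $k\ge1$, put $p_i=k+3-i$ for $1\le i\le k+1$, and define
\[
  V_0=b\{a,b\}^*,\qquad
  V_i=\bigl(a^*(E_{p_i}\cap V_{i-1})\bigr)^R,\qquad
  U_k=V_{k+1}.
\]
The language $V_1$ is context-free, and by induction
$V_i\in\cB_{i-1}$. In particular, $U_k\in\cB_k$. Informally, $U_k$
makes $k+1$ passes over the same runs, in alternating directions, and
the output of each pass is the input of the next.

\begin{Lemma}
  \label{l:Uk}
  The language $U_k$ has one-ended walls of order $k+1$.
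\end{Lemma}

\begin{proof}
  Define linear functions of $z$ by $f_0=0$ and
  $f_i(z)=G_{p_i}\bigl(f_{i-1}(z^R),z^R\bigr)$, where $z^R$ is $z$
  reversed. By induction on $i\ge1$, a vector
  $(x_0,z,x_N)\in\NN^{N+1}$ belongs to $V_i[N]$ if and only if
  \[
    x_0=f_i(z),\qquad x_N\ge f_{i-1}(z^R),\qquad
    \bigl(f_{i-1}(z^R),z^R,x_0\bigr)\in V_{i-1}[N],
  \]
  and the numbers $y_j$ of the pass defining $f_i(z)$ belong to $\NN$.
  Thus $U_k[N]$ is defined by the equation $x_0=f_{k+1}(z)$ and by the
  requirement that finitely many rational linear functions of $x$ take
  values in $\NN$. These are the coordinates of $x$, the numbers $y_j$
  of all the passes, $x_N-f_k(z^R)$, and the differences $f_i-f_{i-2}$
  ($2\le i\le k+1$), each evaluated at $z$ or at $z^R$.

  By \eqref{eq:limit}, for large $N$ we have
  $0<f_1(\mathbf 1)<\cdots<f_{k+1}(\mathbf 1)<1$. So all these
  functions are positive at the point
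  $(f_{k+1}(\mathbf 1),\mathbf 1,1)$, except for the number $y_1$ of
  the first pass, which is identically zero. They remain positive near
  that point, and integrality is achieved by scaling. Hence the form
  $\omega^{(N)}$ given by $\omega^{(N)}\cdot x=x_0-f_{k+1}(z)$ is a
  wall. Its ends are $1$ and~$0$.

  By \eqref{eq:output},
  $f_i(z)=-(-1/p_i)^Nf_{i-1}(z^R)-\sum_j(-1/p_i)^jz_j$. Since
  $p_{k+1-t}=t+2$, iteration gives
  \[
    \omega^{(N)}_j=\sum_{t=0}^k\pm\frac1{((t+1)!)^N}
    \Bigl(-\frac1{t+2}\Bigr)^{j_t}\qquad(0<j<N),
  \]
  where $j_t=j$ for even $t$, $j_t=N-j$ for odd $t$, and the signs do
  not depend on $j$. The ratios of these progressions are $-1/(t+2)$
  for even $t$ and $-(t+2)$ for odd $t$, which are distinct and
  negative. The exponents
  $\kappa_t=-\log_2(t+1)!-\frac12\log_2(t+2)$ are strictly decreasing.
  So the sequence has order $k+1$.
\end{proof}

\begin{Thm}
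  \label{t:main}
  For every $k\ge1$, the language $U_k$ belongs to $\cB_k$ but not to
  $\cR_{k-1}$. In particular, both hierarchies
  \[
    \cB_0\subsetneq\cB_1\subsetneq\cB_2\subsetneq\cdots
    \quad\text{and}\quad
    \cR_0\subsetneq\cR_1\subsetneq\cR_2\subsetneq\cdots
  \]
  are strict over every alphabet with at least two letters.
\end{Thm}

\begin{proof}
  By Proposition~\ref{p:rational} and induction, every member of
  $\cR_{k-1}$ has type $k$. By Lemmas~\ref{l:wall} and~\ref{l:Uk}, a
  set that describes $U_k$ contains nonzero multiples of all terms of a
  sequence of one-ended forms of order $k+1$. By Lemma~\ref{l:order},
  the language $U_k$ does not have type~$k$.
\end{proof}

For a variety of regular languages, the polynomial closure is closed
under intersection \cite{Arf}. This fails at every level of our
hierarchy.

\begin{Cor}
  For every $k\ge0$, the class of finite unions of products of members
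  of $\cB_k$ is not closed under intersection.
\end{Cor}

\begin{proof}
  The class contains the context-free languages and is closed under
  product and reversal. If it were closed under intersection, it would
  contain every $U_l$. But it is contained in $\cB_{k+1}$.
\end{proof}

The usual formulas for quotients of products and stars show that
$\cB_k$ and $\cR_k$ are closed under quotients by words. They are
therefore countable varieties in the sense of \cite[Section~7]{AK}, and
\cite[Theorem~7.4]{AK} guarantees that they are separated by sequences
of pairs of words. Our proof gives pairs of a particularly simple shape.

\begin{Cor}
  For every $k\ge1$, there are words $s_n\in U_k$ and $t_n\notin U_k$
  $(n\ge1)$, with $t_n$ obtained from $s_n$ by lengthening one run,
  such that every $K\in\cR_{k-1}$ satisfies
  $s_n\in K\iff t_n\in K$ for all large $n$.
\end{Cor}

\begin{proof}
  Enumerate $\cR_{k-1}$. The first $n$ languages are described by a
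  common set of forms witnessing type $k$. By Lemmas~\ref{l:order}
  and~\ref{l:Uk}, this set contains no nonzero multiple of some wall of
  $U_k$. Lemma~\ref{l:wall} provides $s_n$ and $t_n$.
\end{proof}

\section{Substitutions}
\label{s:subst}

Rational operations are substitutions into regular languages. In this
section, we allow substitutions into multiple context-free languages.
We say that a \emph{language has rank at most $r$} if it is described
by a set of integer forms of rank at most $r$ in which, for some
constant $C$, the entries of every form of length $N$ have absolute
value at most $C^{N+1}$. These languages are closed under Boolean
operations. By Lemmas~\ref{l:wall} and~\ref{l:order}, none of them has
walls of order greater than~$r$.

\begin{Prop}
  \label{p:subst}
  Let $K\subseteq\Sigma^*$ be an $m$-multiple context-free language,
  and let $\sigma$ be a substitution that maps each letter to a
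  language of rank at most $r$. Then $\sigma(K)$ has rank at most
  $\max(3r,4m+1)$.
\end{Prop}

\begin{proof}
  Only words over $\{a,b\}$ matter, and we may assume that
  $a\notin\Sigma$. Apply to $K$ the regular substitution
  $c\mapsto\{c\}\cup(\sigma(c)\cap a^*)$, remove the words of $a^*$
  from each $\sigma(c)$, and put $\sigma(a)=\{a\}$. This does not
  change $\sigma(K)$. Now $K$ is a language over $\{a\}\cup\Sigma$, and
  all words of $\sigma(c)$ contain $b$ for $c\in\Sigma$. The section
  $\sigma(K)[0]$ is ultimately periodic by Lemma~\ref{l:parikh}, so let
  $N\ge1$. Let $\Phi$ witness the rank of all the $\sigma(c)$ and
  contain the unit vectors. Choose $C\ge2$ large enough for both $\Phi$
  and Lemma~\ref{l:parikh}.

  \smallskip
  \textbf{The relations.} The section $\sigma(K)[N]$ is a finite union
  of sets, each specified by the following data: letters
  $c_1,\ldots,c_s$; indices $0=j_0<\cdots<j_s=N$; a linear set and a
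  tree $T$ from Lemma~\ref{l:parikh}; and, for each position $i$, a
  system for a part of $\sigma(c_i)[N_i]$, where $N_i=j_i-j_{i-1}$. We
  take the forms of these systems in $\pm\Phi$ and include the
  non-negativity constraints. Let $\xi_i$ and $\eta_i$ be the first and
  last run lengths of the word substituted for $c_i$, and put
  $\eta_0=\xi_{s+1}=0$. The constraints are $y_v\ge0$ for $v\in\Pi$,
  the equations
  \[
    x_{j_i}-\eta_i-\xi_{i+1}-\sum_{v\in\Pi}y_vv_i=g^0_i
    \qquad(0\le i\le s),
  \]
  and the systems of the positions, applied to
  $(\xi_i,x_{j_{i-1}+1},\ldots,x_{j_i-1},\eta_i)$. We use
  Lemma~\ref{l:elim} to eliminate the $y_v$, $\xi_i$ and $\eta_i$.

  A relation has multipliers $\gamma_i$ on the equations and
  $\gamma\cdot v$ on $y_v\ge0$. At position $i$, it gives a linear
  combination $\Psi_i$ of forms from $\Phi$, subject only to the
  condition that the ends of $\Psi_i$ are $\gamma_{i-1}$ and
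  $\gamma_i$. Its form $\varphi$ coincides with $\Psi_i$ on
  $[j_{i-1},j_i]$. Fix a minimal relation. A linear dependence between
  the pairs of ends of members at one position is itself a relation, so
  each position has at most three members.

  \smallskip
  \textbf{Pieces of the tree.} A \emph{piece} $Y$ of $T$ is the subtree
  at a node, from which the subtree at one proper descendant may have
  been removed. Its \emph{weight} $n$ is the sum of the $N_i$ over the
  positions assigned to it. Let $I$ be the set of gaps touched from
  $Y$, and let $\partial\subseteq I$ consist of those that are also
  touched from outside $Y$. By Lemma~\ref{l:parikh},
  $|\partial|\le4m$. Every gap is touched by a position, so
  $|I|\le2n+4m$.

  Consider vectors consisting of numbers $\gamma'_i$ ($i\in I$) and of
  multipliers for the members of our relation at the positions in $Y$.
  Let $\Gamma$ be the space of those vectors that satisfy the
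  following equations:
  \begin{enumerate}
  \item at each position $i$ in $Y$, the resulting combination of forms
    has ends $\gamma'_{i-1}$ and $\gamma'_i$;
  \item $\gamma'_i=0$ whenever $\gamma_i=0$;
  \item $\gamma'\cdot v=0$ for every period $v$ in $Y$ with
    $\gamma\cdot v=0$.
  \end{enumerate}
  The restriction of our relation belongs to $\Gamma$. An element of
  $\Gamma$ with $\gamma'=0$ on $\partial$, extended by zeros, defines a
  relation among our members, hence a multiple of our relation.
  Therefore $\dim\Gamma\le|\partial|+1\le4m+1$.

  There are at most $5n+4m$ unknowns. The two equations of kind (1) at
  position $i$ have Euclidean norm at most $2C^{N_i+1}$, and the other
  equations have norm at most $C$. Choose a maximal independent set of
  equations. By Cramer's rule and Hadamard's inequality, $\Gamma$ has a
  basis of integer vectors with entries of absolute value at most
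  $C_1^{n+1}$, where $C_1$ depends only on $C$ and $m$. Each entry of
  $\Psi_i$ is a sum of at most three multipliers, with integer
  coefficients bounded by $C^{N_i+1}$. Thus, on the union of the
  intervals $[j_{i-1},j_i]$ of the positions in $Y$, the form $\varphi$
  is a linear combination of $|\partial|+1$ integer vectors with
  entries of absolute value at most $C_2^{n+1}$. Here too $C_2$ depends
  only on $C$ and $m$.

  Taking $Y=T$, we see that $\varphi$ is a multiple of an integer form
  with entries of absolute value at most $C_2^{N+1}$, as required.

  \smallskip
  \textbf{The cells.} Let $\varepsilon>0$, and choose $\delta>0$ so
  that $C_2^{\delta N+1}\le2^{\varepsilon N}$ for large $N$. We cut $T$
  in the manner usual for protrusion decompositions \cite{FLSZ}. While
  the remaining tree has weight greater than $\delta N$, select a
  lowest node whose remaining subtree has weight greater than
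  $\delta N$, and delete that subtree. At most $1/\delta$ nodes are
  selected. Their closure $Z$ under least common ancestors has at most
  $2/\delta$ elements. The forest $T\setminus Z$ has at most $C|Z|+1$
  components, each of weight at most $\delta N$. Since $Z$ is closed
  under least common ancestors, at most one node of $Z$ has its parent
  in a given component. So each component is a piece, and it provides
  one cell on which $4m+1$ vectors suffice.

  At most $C|Z|$ positions are assigned to nodes of $Z$. On the
  interval of such a position, $\varphi$ is a linear combination of at
  most three forms from $\Phi$. This interval is therefore covered by
  at most $F^3$ cells on which $3r$ vectors suffice, where $F$ is the
  constant for $\Phi$ and $\varepsilon$. All these cells together cover
  $\{0,\ldots,N\}$, and their number is bounded independently of the
  relation and of~$N$.
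\end{proof}

Let $\cS^m_0$ be the Boolean closure of the $m$-multiple context-free
languages over $A$. Let $\cS^m_{k+1}$ be the Boolean closure of the set
of all $\sigma(K)$, where $K$ is an $m$-multiple context-free language
over any finite alphabet and $\sigma$ maps letters to members of
$\cS^m_k$. Note that $\cR_k\subseteq\cS^m_k\subseteq\cS^m_{k+1}$.

\begin{Thm}
  \label{t:subst}
  Let $m\ge1$ and $k\ge0$. Every member of $\cS^m_k$ has rank at most
  $3^k(4m+1)$. Consequently, $U_l\notin\cS^m_k$ for $l\ge3^k(4m+1)$,
  and $\cS^m_k\subsetneq\cS^m_{k+1}$.
\end{Thm}

\begin{proof}
  A language consisting of one letter is described by the unit vectors,
  so it has rank at most $1$. The bound on the rank follows from
  Proposition~\ref{p:subst} by induction. The statement about $U_l$
  follows from Lemma~\ref{l:Uk}. If $\cS^m_k=\cS^m_{k+1}$, then all
  later levels are equal to $\cS^m_k$, which would then contain every
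  $U_l$.
\end{proof}

The rank also separates the initial classes of these hierarchies.

\begin{Thm}
  \label{t:mcf}
  For every $m\ge1$, there is a $(4m+3)$-multiple context-free language
  over $\{a,b\}$ that is not a Boolean combination of $m$-multiple
  context-free languages.
\end{Thm}

\begin{proof}
  Let $n=4m+2$ and write
  $Q(T)=(T+1)(T+2)\cdots(T+n)=\sum_{l=0}^nQ_lT^l$. With
  $\mathbf u=(u_0,\ldots,u_n)$, and with $1$ denoting the empty word,
  let $L$ be generated from $S$ by the rules
  \begin{align*}
    Y(1,\ldots,1)&\leftarrow{},&
    Y(u_0,\ldots,u_la,\ldots,u_n)&\leftarrow Y(\mathbf u)
    \quad(l\le n-2),\\
    X(\mathbf u)&\leftarrow Y(\mathbf u),&
    X(u_0a^{Q_0},\ldots,u_na^{Q_n})&\leftarrow X(\mathbf u),\\
    S(u_0bu_1\cdots bu_n)&\leftarrow X(\mathbf u),&
    X(u_0bu_1,u_2,\ldots,u_n,1)&\leftarrow X(\mathbf u).
  \end{align*}
  For $N\ge n$, the section $L[N]$ consists of the non-negative integer
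  combinations of $\ee_0,\ldots,\ee_{n-2}$ and of the vectors
  $\sum_lQ_l\ee_{i+l}$ ($0\le i\le N-n$). These $N$ vectors are
  linearly independent, so a normal vector of their span is a wall. The
  form
  \[
    \omega_j=\sum_{p=1}^n\frac{(-p)^j}{Q'(-p)}\qquad(0\le j\le N)
  \]
  is such a vector. Indeed, it satisfies the recurrence with
  characteristic polynomial $Q$, and Lagrange interpolation gives
  $\omega_0=\cdots=\omega_{n-2}=0$ and $\omega_{n-1}=1$. These walls
  have order $n>4m+1$, with $\kappa_p=\frac12\log_2p$. By
  Theorem~\ref{t:subst}, $L\notin\cS^m_0$.
\end{proof}

\section{Polynomial transformations}
\label{s:poly}

Almeida and Kl\'ima call a family of subsets of an algebra
\emph{M-closed} if it is closed under preimages of linear
transformations, and \emph{P-closed} if it is closed under preimages of
polynomial transformations. For the monoid $A^*$, these transformations
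are respectively the maps $w\mapsto u_0wu_1$ and
$w\mapsto u_0wu_1\cdots wu_d$. They recall that the context-free
languages are M-closed but not P-closed, and they ask whether every
M-closed \emph{lattice} is P-closed \cite[Section~3]{AK}. We show that
polynomial preimages of context-free languages escape every level of
our hierarchies.

Assume that $A$ contains a third letter $c$, and let
$D=\{a^yca^y:y\in\NN\}$. For $d\ge2$, put
\[
  L_d=E_{d+1}\,D\,E_d\,D\cdots D\,E_2,
  \qquad
  K_d=\{w\in A^*:(wc)^{d-1}w\in L_d\}.
\]
The language $L_d$ is context-free.

\begin{Thm}
  \label{t:poly}
  The language $K_d$ has walls of order $d$. In particular,
  $K_2=\{w:wcw\in L_2\}$ is not a Boolean combination of context-free
  languages, and $K_d\notin\cS^m_k$ whenever $d>3^k(4m+1)$.
\end{Thm}

\begin{proof}
  Let $w=w(x)$ with $x=(x_0,z,x_N)$. In a factorization of
  $(wc)^{d-1}w$ according to $L_d$, each factor in an $E_p$ contains
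  exactly the letters $b$ of one copy of $w$. So the factorization
  consists of $d$ passes over $z$, with $p=d+1,\ldots,2$ in this order.
  Their inputs $\ell_p$ and outputs $o_p$ are given by
  \[
    \ell_{d+1}=x_0,\qquad o_p=G_p(\ell_p,z),\qquad
    \ell_{p-1}=x_0-(x_N-o_p)\quad(p\ge3).
  \]
  We have $x\in K_d[N]$ if and only if $o_2=x_N$ and the numbers $y_j$
  of all the passes, as well as the $x_N-o_p$ ($p\ge3$), belong to
  $\NN$.

  Take $z=\mathbf 1$, $x_0=1/2$ and $x_N\in[3/10,2/5]$. By
  \eqref{eq:limit}, for large $N$ all inputs lie in the open interval
  $(0,1)$, and $o_p$ is uniformly close to $1/(p+1)$. Since $o_2$ is an
  affine function of $x_N$ with values close to $1/3$, the equation
  $o_2=x_N$ has a rational solution in the chosen interval. At this
  point, all the $y_j$ and all the $x_N-o_p$ ($p\ge3$) are positive.
  Hence the form given by $\omega^{(N)}\cdot x=x_N-o_2$ is a wall. By
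  \eqref{eq:output},
  \[
    \omega^{(N)}_j=\sum_{p=2}^{d+1}\pm\frac1{((p-1)!)^N}
    \Bigl(-\frac1p\Bigr)^{N-j}\qquad(0<j<N),
  \]
  with signs that do not depend on $j$. The ratios $-p$ are distinct,
  and so are the exponents $-\log_2(p-1)!-\frac12\log_2p$. Thus the
  walls have order~$d$.

  By Proposition~\ref{p:cf} and Lemma~\ref{l:chain}, a Boolean
  combination of context-free languages is described by a set of rank
  at most $1$. By Lemmas~\ref{l:wall} and~\ref{l:order}, it has no
  walls of order $2$. The last assertion follows from
  Theorem~\ref{t:subst}.
\end{proof}

The finite intersections of context-free languages form a lattice,
because context-free languages are closed under union. This lattice is
closed under quotients by words, and so is M-closed.
Theorem~\ref{t:poly} therefore answers the question.

\begin{Cor}
  Over an alphabet with at least three letters, the finite
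  intersections of context-free languages form an M-closed lattice that
  is not P-closed. More generally, no class that contains the
  context-free languages and is contained in some $\cS^m_k$ is
  P-closed.\qed
\end{Cor}

\begin{thebibliography}{99}

\bibitem{AK} J. Almeida and O. Kl\'ima, \textit{Eilenberg
    correspondence for Stone recognition}, arXiv:2507.00409 (2025).

\bibitem{Arf} M. Arfi, \textit{Op\'erations polynomiales et
    hi\'erarchies de concat\'enation}, Theoret. Comput. Sci.
  \textbf{91} (1991), 71--84.

\bibitem{Bro} T. Brough, \textit{Groups with poly-context-free word
    problem}, Groups Complex. Cryptol. \textbf{6} (2014), 9--29.

\bibitem{BK} J. A. Brzozowski and R. Knast, \textit{The dot-depth
    hierarchy of star-free languages is infinite}, J. Comput. System
  Sci. \textbf{16} (1978), 37--55.

\bibitem{CB} R. S. Cohen and J. A. Brzozowski, \textit{Dot-depth of
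    star-free events}, J. Comput. System Sci. \textbf{5} (1971), 1--16.

\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver and \'E. Tardos,
  \textit{Sensitivity theorems in integer linear programming}, Math.
  Programming \textbf{34} (1986), 251--264.

\bibitem{Eil} S. Eilenberg, \textit{Automata, languages, and machines},
  Vol.~B, Academic Press, 1976.

\bibitem{FLSZ} F. V. Fomin, D. Lokshtanov, S. Saurabh and M. Zehavi,
  \textit{Kernelization: theory of parameterized preprocessing},
  Cambridge University Press, 2019.

\bibitem{Gin} S. Ginsburg, \textit{The mathematical theory of
    context-free languages}, McGraw-Hill, 1966.

\bibitem{Koz} D. C. Kozen, \textit{Automata and computability},
  Springer, 1997.

\bibitem{KMW} M. Kutrib, A. Malcher and D. Wotschke, \textit{The
    Boolean closure of linear context-free languages}, Acta Inform.
  \textbf{45} (2008), 177--191.

\bibitem{LW} L. Y. Liu and P. Weiner, \textit{An infinite hierarchy of
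    intersections of context-free languages}, Math. Systems Theory
  \textbf{7} (1973), 185--192.

\bibitem{PZ} T. Place and M. Zeitoun, \textit{Generic results for
    concatenation hierarchies}, Theory Comput. Syst. \textbf{63}
  (2019), 849--901.

\bibitem{SMFK} H. Seki, T. Matsumura, M. Fujii and T. Kasami,
  \textit{On multiple context-free grammars}, Theoret. Comput. Sci.
  \textbf{88} (1991), 191--229.

\bibitem{Sho} R. Shostak, \textit{Deciding linear inequalities by
    computing loop residues}, J. ACM \textbf{28} (1981), 769--779.

\bibitem{Wot} D. Wotschke, \textit{The Boolean closures of the
    deterministic and nondeterministic context-free languages}, Lecture
  Notes in Comput. Sci., Vol.~1, Springer, 1973, pp.~113--121.

\end{thebibliography}

\end{document}
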